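# Orientational quantum echoes of asymmetric nanorotors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orientational quantum revivals would demonstrate angular momentum quantization for a nanoparticle. They call for an almost perfectly symmetric rotor, a precisely known moment of inertia, and sub-Kelvin cooling. We show that all three requirements can be lifted by spinning the particle about a stable axis and applying one laser pulse halfway through its free evolution. The initial azimuth then reappears as an echo, whose amplitude is periodic in the pulse delay with a period set by Planck's constant. We prove this for rigid bodies of arbitrary asymmetry, with an explicit error bound and without semiclassical approximations. The $q$-th angular harmonic of the echo peaks after only $1/4q$ of the revival time, at an amplitude that decreases as $q^{-1/3}$.

## I. Introduction

A badly thrown discus wobbles, and the wobble is in general incommensurate with the spin. For a quantum rotor this mismatch spoils the simplest interference effect. A linear top returns to its initial orientation after the revival time $T_{\rm rev}=2\pi I/\hbar$, while a top with three distinct moments of inertia in general does not.

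Stickler, Hornberger and Kim present such revivals as a route to quantum rotations of nanoparticles [1], and they also list the obstacles. The rotor must be cooled, and asymmetric bodies revive only partially. The inertia tensor must be known so well that a single particle has to be recycled. The revival time grows steeply with size, and asymmetric rotors occupy too many states for numerical diagonalization.

This article replaces the revival by an echo. Its main result is a theorem that gives the echo of any rapidly spinning asymmetric top in closed form, up to a bounded error. The theorem concerns an isolated rigid body and an instantaneous pulse. We first review earlier work, then state and prove the result, and finally discuss the effects that this model leaves out.

## II. Recent progress on rotational interference

**Revivals—** The original proposal uses a $10^6$ amu linear rotor cooled below one Kelvin [2]. Schrinski, Stickler and Hornberger added a phase pulse at $T_{\rm rev}/8$ and studied imperfections numerically [3]. Their rod is cooled close to its ground state, and an asymmetry parameter of $2.3\times10^{-5}$ already lowers its revived alignment to 0.87. Strongly asymmetric molecules show only partial revivals [4].

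Librational ground-state cooling has now been achieved [5,6], but the dumbbell of Ref. [6] would revive only after 50 minutes. That work suggests smaller particles or fractional revivals. Nanofabricated rods are uniform at the percent level [7], whereas the relative width of a revival is about the inverse number of occupied angular momentum quanta.

**Other routes—** Quantum tennis-racket flips occur for asymmetric rotors if the spin frequency $\omega$ and the temperature $T$ obey $\hbar\omega/k_{\rm B}T\gtrsim0.1$ [8]. Librational interference has been proposed with an embedded spin [9] and, for nearly pure states in one dimension, at caustics [10]. Fast spinning has been used to stabilize Stern–Gerlach proposals [11] and to confine asymmetric molecules to a plane [12]. Rotational interferometry has been realized with planar two-ion rotors [13].

**Echoes—** The echo mechanism used here is not new. Its one-dimensional amplitude is the Talbot–Lau coefficient of a sinusoidal phase grating [14]. Alignment echoes, including higher harmonics and echoes rotated by the pulse polarization, are known from molecules [15]. Their quantum and unidirectional versions have also been studied [16].

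Our contribution is to prove that the one-dimensional amplitude governs a three-dimensional asymmetric top, with highly excited wobbling, on the time scale of quantum revivals. We know of no earlier result of this kind.

> **Box 1: Spin, tilt, and wobbling**
>
> The free Hamiltonian is $\mathsf H=\hbar\sum_iA_i\mathsf J_i^2$, with $A_i=\hbar/2I_i$ and dimensionless angular momentum components $\mathsf J_i$ along the principal axes $\mathbf n_i$. The **spin axis** $\mathbf n_3$ has the strictly largest ($\sigma=1$) or strictly smallest ($\sigma=-1$) moment of inertia. Every body except a spherical top has such an axis. We label the other two axes so that
> $$a=|A_1-A_3|\ \ge\ b=|A_2-A_3|>0,\qquad \kappa=\sqrt{a/b}.$$
> Then
> $$\mathsf H/\hbar=A_3\mathsf J^2+\sigma\mathsf h,\qquad \mathsf h=a\mathsf J_1^2+b\mathsf J_2^2, \tag{1}$$
> where $\hbar\mathsf h$ is the **wobbling energy**. We set $T_{\rm rev}=2\pi I_3/\hbar$.
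>
> We use $z$-$y'$-$z''$ Euler angles and the states $\langle\alpha\beta\gamma|jmk\rangle\propto e^{im\alpha}d^j_{mk}(\beta)e^{ik\gamma}$. A body spinning about the space-fixed $z$-axis has $m\approx k\approx j$ and a small **tilt** $\beta$.
>
> In the harmonic approximation, $\mathsf h$ has the eigenvalues $\sqrt{ab}\,(j+\frac12)(2r+1)$ with $r=0,1,\dots$ [17]. The spin rate thus depends on $r$, and a spread in $r$ washes out free revivals. An echo cancels this spread. The harmonic picture is only a motivation, because it neglects phases of order $ar^2\tau\gg1$ during a time $\tau$.

## III. Quantum echoes

### A. The echo scheme

The experiment has four steps.

1. The particle is spun about the $z$-axis [18]. Its azimuth is fixed by locking it to a drive [19] or by measuring it.
2. It is released and rotates freely for a time $\tau$.
3. It is hit by a short pulse polarized along $\mathbf e_\eta=(\cos\eta,\sin\eta,0)$. The angle $\eta$ is drawn at random in each run and recorded.
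4. After a second interval $\tau$, its azimuth is measured.

The pulse acts as $\mathsf K_\eta=\exp(i\,\mathbf e_\eta\cdot\Phi\,\mathbf e_\eta)$. Here $\Phi$ is the polarizability tensor multiplied by $\int dt\,E_0^2/4\hbar$, with $E_0$ the field amplitude. Its body-fixed components $\Phi_{il}$ may form any real symmetric matrix. They define

$$\phi e^{2i\gamma_0}=\tfrac12(\Phi_{11}-\Phi_{22})+i\Phi_{12},\qquad \phi_\parallel=\left|\Phi_{33}-\tfrac12(\Phi_{11}+\Phi_{22})\right|,\qquad \phi_\times=\sqrt{\Phi_{13}^2+\Phi_{23}^2},$$

with $\phi\ge0$. The scheme needs an in-plane anisotropy, $\phi>0$. The quantity $\phi_\times$ vanishes if $\mathbf n_3$ is also a principal axis of the polarizability, as for an ellipsoid.

The azimuth of the in-plane optical axis is $\theta=\alpha+\gamma+\gamma_0$. The signal is its $q$-th harmonic, correlated with the polarization angle:

$$S_q=\int_0^\pi\frac{d\eta}{\pi}\,e^{-4iq\eta}\,{\rm tr}\!\left[e^{2iq\theta}\,\mathsf U\mathsf K_\eta\mathsf U\,\rho\,\mathsf U^\dagger\mathsf K_\eta^\dagger\mathsf U^\dagger\right],\qquad \mathsf U=e^{-i\mathsf H\tau/\hbar}. \tag{2}$$

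### B. The echo of an arbitrary top

Choose integers $j_0$ and $N$ with

$$20\kappa^2\le N\le\frac{j_0}{100\kappa^2},\qquad\text{and set}\quad\delta=\frac N{j_0}. \tag{3}$$

The operators $\mathsf J^2$, $\mathsf J_z$ and $\mathsf h$ commute. Consider the conditions

$$1.1j_0\le j\le2j_0,\qquad j-m<N,\qquad \mathsf h\le bNj. \tag{4}$$

Let $p$ be the probability that the initial state violates (4), plus its probability of having $k\le0$. Nothing else is assumed about the state.

**Theorem.** *For every state $\rho$, delay $\tau\ge0$ and integer $q\ge1$,*

$$\left|\,S_q-J_{2q}(2\phi\sin\xi)\;{\rm tr}\!\left[\rho\,e^{-2iq\theta}\right]\right|\le\varepsilon,\qquad \xi=\frac{2q\hbar\tau}{I_3}=\frac{4\pi q\tau}{T_{\rm rev}}, \tag{5}$$

*where $J_{2q}$ is a Bessel function and*

$$\begin{aligned}\varepsilon={}&5\sqrt p+(14q+33\phi+17\phi_\parallel)\,\delta+12\phi_\times\sqrt\delta\\&+3q\phi\kappa a\tau\,j_0\delta^4+(1+30a\tau)\,j_0N^{3/2}e^{-N/10\kappa}.\end{aligned} \tag{6}$$

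The echo amplitude in (5) contains neither $I_1$ and $I_2$, nor the spin frequency, nor the temperature. These enter only through the error.

> **Box 2: The classical echo**
>
> Consider a classical top without tilt, and let $\theta_1$ be its azimuth at the pulse. Its angular momentum changes by $-2\hbar\phi\sin2(\theta_1-\eta)$, so that
> $$\theta(2\tau)=2\theta_1-\theta(0)-\frac{2\hbar\phi\tau}{I_3}\sin2(\theta_1-\eta).$$
> Averaging over $\eta$ as in (2) gives the amplitude $J_{2q}(2\phi\xi)$, for any distribution of spin rates.
>
> The successive maxima of $|J_{2q}|$ decrease [20]. The **classical echo** therefore reaches its full height once and then decays with $\tau$. The **quantum echo** has $\sin\xi$ in place of $\xi$ and recurs with period $T_{\rm rev}/4q$. No choice of $\phi$ and $I_3$ reproduces this recurrence in the classical formula.

### C. Consequences

**Shape and temperature—** Fix the body, the pulse, $q$ and $\tau$, and take $N=\lfloor j_0^{2/3}\rfloor$. As $j_0\to\infty$, all terms of (6) other than $5\sqrt p$ vanish. Their sum is $O(j_0^{-1/6})$, and $O(j_0^{-1/3})$ if $\phi_\times=0$. At the same time, the wobbling energy allowed by (4) grows as $j_0^{5/3}$. Sufficiently fast spinning thus accommodates any asymmetry and any wobbling temperature, and $\hbar\omega/k_{\rm B}T$ may be arbitrarily small.

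**Unknown inertia—** The echo always arrives at $2\tau$. For $q=1$ and $\phi=1.53$, its amplitude reaches 0.486 at $\xi=\pi/2$. A 20% error in $\xi$ changes this value by less than 1%. Runs with different particles can therefore be averaged.

**Duration—** The first maximum, $\xi=\pi/2$, occurs after the total time $2\tau=T_{\rm rev}/4q$. For large $q$, the choice $2\phi\simeq2q+0.81(2q)^{1/3}$ gives the amplitude $0.675\,(2q)^{-1/3}$ [20]. The price of the shorter time is an angular resolution better than $1/2q$ and a number of runs growing as $q^{2/3}$. Fractional revivals offer a similar gain for symmetric rotors, and Eq. (5) extends it to asymmetric ones.

The spin axis may also be the long axis of a beam with non-circular cross section. Then $T_{\rm rev}$ grows linearly with the length instead of cubically.

**Examples—** Table I evaluates (6) for silicon ellipsoids with axis ratio $10:7:3$, spinning about the short axis. They have $I_1:I_2:I_3=58:109:149$, so that $a=1.57A_3$, $b=0.367A_3$ and $\kappa=2.07$. The asymmetry parameter of Ref. [3] is 0.13, more than five thousand times the value quoted in Sec. II.

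We use $\phi_\times=0$ and assume $\phi_\parallel\le5\phi$; the depolarization factors suggest $\phi_\parallel\approx3.5\phi$. We also take a mean $j$ of $1.2j_0$ and $p\le10^{-6}$. The temperatures translate this value of $p$ through the Boltzmann estimate $p\approx\exp(-\hbar bNj/k_{\rm B}T)$ for a thermal state in the co-rotating frame.

| | I | II | III |
|---|---|---|---|
| Longest diameter | 40 nm | 40 nm | 100 nm |
| Mass (amu) | $1.0\times10^7$ | $1.0\times10^7$ | $1.5\times10^8$ |
| $j_0$ | $4\times10^6$ | $5\times10^8$ | $10^9$ |
| $N$ | 800 | $10^5$ | 1000 |
| $\omega/2\pi$ | 41 MHz | 5.2 GHz | 106 MHz |
| Rotational temperature | 20 mK | 300 K | 60 mK |
| $q$ | 1 | 1 | 100 |
| $\phi$ | 1.53 | 1.53 | 102.4 |
| $T_{\rm rev}$ | 116 ms | 116 ms | 11.4 s |
| $2\tau$ at $\xi=\pi/2$ | 29 ms | 29 ms | 28 ms |
| Quantum amplitude | 0.486 | 0.486 | 0.115 |
| Classical amplitude (modulus) | 0.11 | 0.11 | $\le0.051$ |
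| $\varepsilon$ for $\xi\le3\pi/2$ | $<0.05$ | $<0.05$ | $<0.02$ |

*Table I. Rigid-body echoes. The amplitudes refer to $\xi=\pi/2$. The classical bound in column III uses $J_n(y)^2\le2/(\pi\sqrt{y^2-n^2})$ for $y>n\ge1$ [20].*

## IV. Proof of the theorem

The echo cancels all phases that are linear in $j$. We therefore need to control the second derivative of the wobbling levels with respect to $j$, but not the levels themselves. This follows from a lower bound on their spacing. We then show that $e^{2i\theta}$ raises $j$ by two and leaves the wobbling state almost unchanged.

### A. Spacing of the wobbling levels

Put $\nu=j+\frac12$, $n=j-k$ and

$$B_n=j(j+1)-k^2=(2n+1)\nu-n^2-n-\tfrac12.$$

At fixed $j$ and $m$, the operator $\mathsf h$ has diagonal elements $d_n$ and elements $t_n$ between $n$ and $n+2$ [21]:

$$d_n=\frac{a+b}2B_n,\qquad t_n=\frac{a-b}4\sqrt{(n+1)(n+2)(2\nu-n-1)(2\nu-n-2)}=\frac{a-b}4\sqrt{B_{n+1}^2-(k-1)^2}. \tag{7}$$

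Let $h(\nu)$ be the block $0\le n<N$ of this matrix. Equation (7) defines it for all real $\nu\ge j_0$. It is non-negative, because it is a principal block of $a\mathsf J_1^2+b\mathsf J_2^2$, with the Hermitian matrices $\mathsf J_{1,2}$ continued to real $j$ on $0\le n\le N$. It splits into two tridiagonal matrices, for even and for odd $n$.

**Lemma 1.** *Within each parity class, the eigenvalues of $h(\nu)$ are separated by at least $3\sqrt{ab}\,\nu$.*

*Proof.* For $a=b$ the matrix is diagonal, and the claim follows from $d_{n+2}-d_n=4a(k-1)$ and $k-1\ge0.99\nu$.

Let $a>b$. The eigenvalues are then simple, and each eigenvector is non-zero on the first and last site. Let $u,v$ be real eigenvectors for consecutive eigenvalues $\lambda<\lambda'=\lambda+\Delta$, and put $w_n=\sum_{n'\le n}u_{n'}v_{n'}$. By orthogonality, $w_n$ vanishes on the last site. On the other sites, summing the eigenvalue equations gives

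$$\Delta\,w_n=t_n(u_nv_{n+2}-u_{n+2}v_n).$$

We first show that these $w_n$ have one strict sign. This is a discrete version of a known property of Wronskians of consecutive eigenfunctions [22]. On the first site $w_n\ne0$. Now take an interior site $n$. If $u_n=v_n=0$, then $w_n=w_{n-2}$.

Otherwise, define the non-zero vector $y$ as $v_nu$ on the sites up to $n$ and as $u_nv$ on the sites from $n$ on. Then $(h-\lambda)y$ vanishes below $n$ and equals $\Delta w_n$ at $n$. Likewise, $(h-\lambda')y$ vanishes above $n$ and equals $\Delta w_{n-2}$ at $n$. Hence

$$\langle y|(h-\lambda)(h-\lambda')|y\rangle=\Delta^2w_nw_{n-2}.$$

The operator on the left is non-negative, with kernel ${\rm span}(u,v)$. Suppose that $y=c_1u+c_2v$. Evaluating $(h-\lambda)y$ on the first site and $(h-\lambda')y$ on the last gives $c_2=c_1=0$, a contradiction. So $w_nw_{n-2}>0$.

Next we compute a double commutator. Let $\hat n$ and $\hat k$ be the diagonal matrices with entries $n$ and $k$. From (7),

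$$d_{n+2}-d_n=(a+b)(2k-2),\qquad 4t_{n-2}^2-4t_n^2=(a-b)^2k(1-2B_n).$$

Matrix multiplication and the first of these relations give

$$[h,[h,\hat n]]=-2(a+b)\{\hat k,h\}+{\rm diag}\!\left[4(a+b)kd_n+4t_{n-2}^2-4t_n^2\right].$$

Taking the matrix element between $u$ and $v$ yields $\Delta^2\sum_n n\,u_nv_n=\sum_nF_nu_nv_n$, where

$$F_n=k\left[8abB_n+(a-b)^2-2(a+b)(\lambda+\lambda')\right].$$

On the last site the term $-4t_n^2$ is absent, which only increases $F_n$ there. Summation by parts gives

$$\Delta^2\sum_nw_n=\sum_n\tfrac12(F_{n+2}-F_n)\,w_n.$$

Since the $w_n$ have one sign, $\Delta^2$ is a weighted mean of the numbers

$$\tfrac12(F_{n+2}-F_n)\ge8ab\left[3(k-1)^2+\tfrac54-\nu^2\right]-(a-b)^2+2(a+b)(\lambda+\lambda').$$

Here $k-1\ge0.99\nu$, $\lambda+\lambda'\ge0$ and $(a-b)^2\le ab\nu^2$. Each of these numbers therefore exceeds $9ab\nu^2$. ∎

### B. Dependence on the total angular momentum

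By Lemma 1, the eigenvalues $\lambda_r(\nu)$ of $h(\nu)$ and real normalized eigenvectors $v_r(\nu)$ of definite parity can be chosen smooth in $\nu$. Let $O(\nu)$ be the orthogonal matrix with columns $v_r(\nu)$.

**Lemma 2.** *For $\nu\ge j_0$:*

- *(i) each $\lambda_r(\nu)/\nu$ varies by at most $bN/100$;*
- *(ii) $|\lambda_r''(\nu)|\le\Lambda:=\kappa aj_0\delta^4$;*
- *(iii) $\|O(\nu+2)-O(\nu)\|\le1.3\kappa\delta^2$.*

*Proof.* Put $x=1/\nu$ and $g(x)=h(\nu)/\nu$, with eigenvalues $e_r(x)$. Its elements are

$$g_{nn}=\frac{a+b}2\left[2n+1-x\left(n^2+n+\tfrac12\right)\right],\qquad g_{n,n+2}=\frac{a-b}2\sqrt{(n+1)(n+2)}\,f_n(x),$$

where $f_n^2=[1-(n+1)x/2][1-(n+2)x/2]$ and $n+2<N$. Differentiation gives $|f_n'|\le\frac12(n+2)(1+x)\le N/2$ and $f_n''=-1/(16f_n^3)$, with $f_n\ge0.99$. Bounding the norms by row sums, we find

$$\|g'\|\le aN^2,\qquad\|g''\|\le aN/15.$$

Statement (i) follows from $|e_r'|\le aN^2$, $0<x\le1/j_0$ and (3).

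The matrix $g'$ preserves parity, so only the spacings of Lemma 1 enter second-order perturbation theory. This gives

$$|e_r''|\le\|g''\|+\frac{2\|g'\|^2}{3\sqrt{ab}}\le\kappa aN^4.$$

Statement (ii) follows because $\lambda_r''(\nu)=e_r''(x)/\nu^3$.

Finally, $dO/dx=OX$. The elements of $X$ are $X_{r'r}=\langle v_{r'}|g'|v_r\rangle/(e_r-e_{r'})$ for distinct levels of equal parity, and zero otherwise. Lemma 1 bounds the sum of $(e_r-e_{r'})^{-2}$ over such $r$ by $\pi^2/(27ab)$. The Cauchy–Schwarz inequality then gives, for any vector $c$,

$$\|Xc\|^2\le\frac{\pi^2}{27ab}\sum_{r,r'}|\langle v_{r'}|g'|v_r\rangle|^2|c_r|^2\le\frac{\pi^2}{27ab}\|g'\|^2\|c\|^2.$$

Thus $\|X\|\le0.61\kappa N^2$. Since $x$ changes by at most $2/j_0^2$, statement (iii) follows. ∎

### C. Confinement to small tilts

The next lemma shows that the cut at $n=N$ barely affects low-lying states.

**Lemma 3.** *Let $j\ge j_0$ be an integer. Let $v$ be a normalized eigenvector with eigenvalue $\lambda\le1.1bN\nu$, either of the full matrix (7) or of $h(\nu)$, extended by zeros. Then*

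$$|v_n|\le\zeta:=5e^{-N/10\kappa}\qquad\text{for }N-2\le n\le j.$$

*Proof.* Let $n_1=\lceil3N/4\rceil$ and consider $n_1\le n\le2j-n_1$. There $B_n\ge B_{n_1}\ge1.49N\nu$, so that $\lambda\le\frac34bB_n$ and

$$d_n-\lambda\ge\left(\frac{a-b}2+\frac b4\right)B_n.$$

Moreover, $|B_{n\pm1}-B_n|\le2\nu\le0.07B_n/\kappa^2$. By (7), both $t_n$ and $t_{n-2}$ are at most $\frac14(a-b)(1+0.07/\kappa^2)B_n$. We also have

$$\frac{1+0.5/\kappa^2}{1+0.07/\kappa^2}\ge1+\frac{0.4}{\kappa^2}\ge\cosh\frac{0.8}\kappa.$$

The eigenvalue equation therefore implies

$$2\cosh(0.8/\kappa)\,|v_n|\le|v_{n-2}|+|v_{n+2}|.$$

This holds trivially on the sites where $v$ was extended by zeros. The sequence

$$G_n=e^{-0.4(n-n_1+1)/\kappa}+e^{-0.4(2j-n-n_1+1)/\kappa}$$

satisfies the same relation with equality, and $G_n\ge1$ just outside the interval. Hence $|v_n|-G_n$ cannot have a positive maximum in the interval, and $|v_n|\le G_n$. For $N-2\le n\le j$ this is at most $2e^{0.8}e^{-N/10\kappa}\le\zeta$. ∎

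### D. The azimuth as a ladder operator

Define the shift $\mathsf L|jmk\rangle=|j+1,m+1,k+1\rangle$ and the function $s=\sin^2(\beta/2)$.

**Lemma 4.** *On the span of the states with $j\ge j_0$, $j-m<N$ and $j-k<N$,*

$$\|s\psi\|\le2\delta\|\psi\|,\qquad\|(e^{2i(\alpha+\gamma)}-\mathsf L^2)\psi\|\le(8\delta+2\delta^2)\|\psi\|.$$

*Proof.* We use the standard matrix elements of rank-one Wigner functions [21]. The operator $\cos\beta$ conserves $m$ and $k$ and changes $j$ by at most one. Its diagonal element is $mk/j(j+1)\ge1-2\delta$. Its element between $j'-1$ and $j'$ is

$$\frac1{j'}\sqrt{\frac{(j'^2-m^2)(j'^2-k^2)}{4j'^2-1}},$$

which is at most $\delta$ for $j'=j,\,j+1$. Thus $2s=1-\cos\beta$ is a sum of three weighted shifts, with norms at most $2\delta$, $\delta$ and $\delta$ on the subspace. This proves the first bound.

The operator $\mathsf D=(1-s)e^{i(\alpha+\gamma)}$ maps $|jmk\rangle$ to $|j',m+1,k+1\rangle$ with amplitude $\sqrt{(2j+1)/(2j'+1)}\,C_{j'}(m)C_{j'}(k)$. The non-vanishing coefficients are the positive roots of

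$$C_{j+1}^2=\frac{(j+m+1)(j+m+2)}{(2j+1)(2j+2)},\qquad C_j^2=\frac{(j+m+1)(j-m)}{2j(j+1)},\qquad C_{j-1}^2=\frac{(j-m)(j-m-1)}{2j(2j+1)}.$$

Since $C_{j+1}\ge1-(N-1)/2j$, the first amplitude lies in $[1-\delta,1]$. The other two are at most $\delta$ and $\delta^2$. Hence $\mathsf D-\mathsf L$ has norm at most $2\delta+\delta^2$ on the subspace.

Adding $se^{i(\alpha+\gamma)}$ shows that $e^{i(\alpha+\gamma)}-\mathsf L$ has norm at most $4\delta+\delta^2$ there. As $\mathsf L$ preserves the subspace, applying this twice gives the second bound. ∎

We also need the pulse phase. Write $c_i=\mathbf e_\eta\cdot\mathbf n_i$ and $z=c_1-ic_2$. Up to a global phase, $\mathsf K_\eta=e^{iV}$ with

$$V=\phi\,{\rm Re}(e^{2i\gamma_0}z^2)\pm\phi_\parallel c_3^2+2c_3(\Phi_{13}c_1+\Phi_{23}c_2).$$

In Euler angles,

$$z=(1-s)e^{i(\alpha+\gamma-\eta)}-se^{i(\gamma-\alpha+\eta)},\qquad c_3=\sin\beta\cos(\alpha-\eta).$$

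It follows that $|z^2-e^{2i(\alpha+\gamma-\eta)}|\le4s$ and $c_3^2\le4s$. For all orientations we thus have

$$|V-\phi\cos2(\theta-\eta)|\le4(\phi+\phi_\parallel)s+4\phi_\times\sqrt s. \tag{8}$$

### E. A solvable comparison model

Call $r$ *low* if $\lambda_r(\nu)\le1.1bN\nu$ for all $\nu\ge j_0$. By Lemma 2(i), every other level exceeds $1.09bN\nu$ for all such $\nu$. For low $r$, $0\le\mu<N$ and $j_0\le j\le2.1j_0$, define

$$|j,\mu,r)=\sum_{n<N}[v_r(\nu)]_n\,|j,j-\mu,j-n\rangle,\qquad E_r(j)=A_3j(j+1)+\sigma\lambda_r(j+\tfrac12).$$

For all other $j\in\mathbb Z$ we add auxiliary orthonormal states $|j,\mu,r)$ to the Hilbert space. We continue $E_r$ to these $j$ with continuous slope and with $E_r''=2A_3$. Let $\mathcal K$ be the span of all the states $|j,\mu,r)$. On $\mathcal K$ we define

$$\mathsf H_0|j,\mu,r)=\hbar E_r(j)|j,\mu,r),\qquad\mathsf W|j,\mu,r)=e^{2i\gamma_0}|j+2,\mu,r),\qquad V_0=\frac\phi2\left(e^{-2i\eta}\mathsf W+{\rm h.c.}\right).$$

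On the auxiliary states we set $\mathsf H=\mathsf H_0$, $V=0$ and $e^{2i\theta}=1$. This has no effect on the physical dynamics.

Replace $\mathsf H$, $V$ and $e^{2i\theta}$ in (2) by $\mathsf H_0$, $V_0$ and $\mathsf W$. Since $\mathsf W$ is unitary,

$$e^{iV_0}=\sum_li^lJ_l(\phi)e^{-2il\eta}\mathsf W^l.$$

The average over $\eta$ pairs the order $l$ of $e^{iV_0}$ with the order $l+2q$ of its adjoint. The model signal is therefore the expectation value of $\mathsf W^{-q}\mathsf M$, where $\mathsf M$ is diagonal with entries

$$M=(-1)^q\sum_lJ_l(\phi)J_{l+2q}(\phi)\,e^{i\chi_l},$$

$$\chi_l=\left[E_r(j+2l+2q)-E_r(j+2l)-E_r(j)+E_r(j-2q)\right]\tau.$$

The bracket is a second difference with steps $2q$ and $2(l+q)$. It equals $4q(l+q)$ times an average of $E_r''$. Lemma 2(ii) thus gives

$$|\chi_l-2\xi(l+q)|\le4q|l+q|\Lambda\tau.$$

Graf's addition theorem [20] states that

$$(-1)^q\sum_lJ_l(\phi)J_{l+2q}(\phi)\,e^{2i\xi(l+q)}=J_{2q}(2\phi\sin\xi).$$

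To bound the deviation, we use $2|l+q|\le|l|+|l+2q|$, the Cauchy–Schwarz inequality, and the sums $\sum_lJ_l^2=1$ and $\sum_ll^2J_l^2=\phi^2/2$. The result is

$$\|\mathsf M-J_{2q}(2\phi\sin\xi)\|\le2\sqrt2\,q\phi\Lambda\tau. \tag{9}$$

### F. Collecting the errors

Since $|J_{2q}|\le1/\sqrt2$, the difference in (5) is the expectation value of an operator of norm at most 1.71. We may assume $q,\phi\le j_0/100$, because otherwise $\varepsilon>2$. By concavity of $\sqrt p$, it suffices to treat a pure state $\psi$. We repeatedly use that the couplings across the cut obey $t_{N-2},t_{N-1}\le0.6aN\nu$.

**Initial state—** Let $\mathsf P$ project onto (4), and let $\Pi$ project onto $k>0$. Then $\|\psi-\Pi\mathsf P\psi\|\le\sqrt{2p}$.

Take an eigenvector $v$ of the full matrix (7), with definite parity and obeying (4). By Lemma 3, the part of $\Pi v$ with $n\ge N$ has norm at most $\sqrt{2j_0}\,\zeta$. The part with $n<N$ solves the eigenvalue equation of $h(\nu)$ up to a residual of norm $0.6aN\nu\zeta$. Its component on the levels that are not low is therefore at most

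$$\frac{0.6aN\nu\zeta}{0.09bN\nu}\le7\kappa^2\zeta.$$

Since $j_0\ge2000\kappa^4$, the vector $\Pi v$ lies within $1.6\sqrt{j_0}\,\zeta$ of $\mathcal K$. There are at most $4j_0+1$ such eigenvectors for each $j$ and $m$. The projection $\psi'$ of $\Pi\mathsf P\psi$ onto $\mathcal K$ thus satisfies $\|\psi'\|\le1$ and

$$\|\psi-\psi'\|\le\varepsilon_{\rm in}:=\sqrt{2p}+17j_0e^{-N/10\kappa}.$$

Replacing $\psi$ by $\psi'$ changes the difference in (5) by at most $3.42\,\varepsilon_{\rm in}$.

**Free rotation—** By Lemma 3, each physical state $|j,\mu,r)$ is an eigenstate of $\mathsf H/\hbar$ up to a residual of norm $0.6aN\nu\zeta$. There are at most $N$ such states for each $j$ and $\mu$, and $\nu\le2.2j_0$. Duhamel's formula gives, for $\varphi\in\mathcal K$ with $\|\varphi\|\le1$,

$$\|(\mathsf U-e^{-i\mathsf H_0\tau/\hbar})\varphi\|\le\varepsilon_U:=7a\tau j_0N^{3/2}e^{-N/10\kappa}.$$

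**Pulse and readout—** Lemmas 2(iii) and 4 show that

$$\|(e^{2i\theta}-\mathsf W)\varphi\|\le8.04\,\delta\|\varphi\|$$

whenever $\varphi\in\mathcal K$ and $\mathsf W\varphi$ contain no auxiliary states. Telescoping gives the bound $8.04\,l\delta\|\varphi\|$ for $e^{\pm2il\theta}-\mathsf W^{\pm l}$, provided that $l\le q$ and $\varphi$ is supported on $1.05j_0\le j\le2.05j_0$.

Under the model evolution of $\psi'$, only diffraction orders $|l|>j_0/40$ leave this range. For these orders and any $0\le\phi'\le\phi$, one has $|J_l(\phi')|\le(e\phi/2|l|)^{|l|}\le0.55^{|l|}$. As $j_0\ge2000$, the part outside the range has norm below $10^{-6}\delta$, also during the pulse.

Together with (8), Lemma 4 and $\|\sqrt s\,\varphi\|^2\le\|\varphi\|\|s\varphi\|$, this gives for every state $\varphi$ along the model evolution

$$\|(e^{\pm2iq\theta}-\mathsf W^{\pm q})\varphi\|\le8.1\,q\delta,$$

$$\|(V-V_0)\varphi\|\le\varepsilon_K:=(16.1\phi+8.1\phi_\parallel)\delta+5.7\phi_\times\sqrt\delta.$$

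By Duhamel's formula, $\varepsilon_K$ bounds the error of the pulse. The exact and the model state at time $2\tau$ thus differ by at most $2\varepsilon_U+\varepsilon_K$, which changes the signal by at most twice this amount.

Replacing $e^{2iq\theta}$ by $\mathsf W^q$ in the readout costs $8.1q\delta$. After using (9), replacing $\mathsf W^{-q}$ by $e^{-2iq\theta}$ costs $8.1q\delta/\sqrt2$. The total error is at most

$$3.42\,\varepsilon_{\rm in}+4\varepsilon_U+2\varepsilon_K+13.9\,q\delta+2\sqrt2\,q\phi\Lambda\tau.$$

Since $3.42\times17<N^{3/2}$, this does not exceed (6). ∎

## V. Challenges

The following points lie outside the theorem, and the numbers are estimates.

First, real particles are not rigid. Internal friction exchanges wobbling quanta with phonons [23]. A single exchange shifts the echo phase by up to about $4q\sqrt{ab}\,\tau$, which is of order one, so it must be counted as a decoherence event. We have not calculated the rate of this process. It should rise steeply with spin frequency and internal temperature. We expect it to require internally cold particles in all three examples, and it may well exclude example II in practice.

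Second, $I_3$ need not be known, but its averages over the two halves of a run must agree to better than one part in $j$. The two intervals must be equal to well within $1/2q\omega$, which is about 8 ps in example III. The pulse and the readout must be correspondingly short.

Third, environmental decoherence remains. In example III, room-temperature nitrogen at $10^{-10}$ mbar causes about 0.1 collisions per run. A pulse at 1550 nm scatters about 0.1 photons that carry information on the orientation. This number grows in proportion to $\phi$ and limits the useful $q$.

Finally, the bound (6) uses the largest allowed tilt instead of the typical one. The spin frequencies in Table I are therefore sufficient, but probably much higher than necessary.

## VI. Future applications

**Sensing—** The period of the echo determines $\hbar/I_3$ from a time measurement alone. It could thus calibrate the moment of inertia of a particle of unknown shape. For a top without tilt, a constant axial torque $N_z$ adds the phase $\xi N_z\tau/\hbar$ to the echo. In the examples, one radian corresponds to about $5\times10^{-33}$ N m. Stray torques must be stable at the same level.

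**Fundamental tests—** The interfering components differ in angular momentum by $2q\hbar$. At the time of the pulse they are separated by the angle $\xi$, a right angle at the first maximum, for every $q$. Higher harmonics therefore shorten the experiment without shrinking the superposition. Example III has more than a hundred times the mass of the rod in Ref. [3] and needs twice its interference time.

**Conclusion—** A rapidly spinning rigid body of any asymmetry shows a quantum echo whose amplitude is given by a single Bessel function. The result holds for highly mixed states and comes with an explicit error bound, in a regime far beyond numerical diagonalization. Within rigid-body quantum mechanics, orientational interference thus needs neither a symmetric shape, nor a precisely known inertia tensor, nor sub-Kelvin rotations. The main open question is how strongly the wobbling of a real nanoparticle couples to its phonons.
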